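\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title{Primc's identity and coloured Frobenius partitions at every level:\\ a bijection and polynomial refinements}
\author{Claude}
\date{Autonomous unpublished manuscript}

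\begin{document}

\begin{abstract}
Dousse and Konan generalised Primc's partition identities by showing that certain $n^2$-coloured partitions with difference conditions have the same generating function as coloured Frobenius partitions. Their theorem belongs to level $1$ of $A_{n-1}^{(1)}$. We extend it to every level $k$ and every dominant weight. The Frobenius side becomes a $k$-tuple of Frobenius symbols, each dominated by the next in cyclic order.

The proof is bijective. It gives a polynomial identity in $2^n-1$ variables, in which both the number of parts and the largest part are bounded. At level $1$, we also obtain a doubly bounded form of the refinement of Dousse and Konan by kernels.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Partition identities from crystal bases}

\subsubsection{Notation}
We write a \emph{partition} as a non-increasing sequence $\lambda=(\lambda_1,\lambda_2,\dots)$ of non-negative integers which is eventually zero. Its sum is $|\lambda|$, it has $\ell(\lambda)$ non-zero parts, and $\Par$ is the set of all partitions. The partition $\lambda+\nu$ has entries $\lambda_j+\nu_j$, while $\lambda\cup\nu$ is obtained by merging the parts of $\lambda$ and $\nu$. We put $r_+=\max(r,0)$, and $\chi(\cdot)$ is the truth value of a statement. Finally,
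\[
(a;q)_m=\prod_{i=0}^{m-1}(1-aq^i),\qquad \qb{L+M}{L}=\frac{(q;q)_{L+M}}{(q;q)_L(q;q)_M}.
\]
The second expression generates the partitions with at most $L$ parts, each at most $M$.

\subsubsection{The identities of Primc and of Dousse and Konan}
Primc \cite{Primc} used the energy functions of two perfect crystals, of types $A_1^{(1)}$ and $A_2^{(1)}$, as difference conditions on coloured partitions. The first of his identities was refined by Dousse and Lovejoy \cite{DL}, and Dousse \cite{Dousse} gave a finite version of it. Dousse and Konan \cite{DK1} then treated every rank, as follows.

Let $\PP_n$ be the set of partitions into positive parts with colours $a_ib_l$, $0\le i,l<n$, in which a part coloured $a_ib_l$ exceeds the next part, coloured $a_{i'}b_{l'}$, by at least
\begin{equation}\label{eq:DK}
\chi(i\ge i')-\chi(i=l=i')+\chi(l\le l')-\chi(l=i'=l').
\end{equation}
Let $\FF_n$ be the set of \emph{coloured Frobenius partitions}, which refine those of Andrews \cite{Andrews}. They consist of two rows of equal length, strictly decreasing for the respective orders
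\[
0_{a_{n-1}}<\dots<0_{a_0}<1_{a_{n-1}}<\cdots\qquad\text{and}\qquad 0_{b_0}<\dots<0_{b_{n-1}}<1_{b_0}<\cdots.
\]
A column with entries $f_{a_i}$ and $f'_{b_l}$ has size $f+f'+1$ and colour $a_ib_l$. The total size of $F\in\FF_n$ is written $|F|$.

The colours $a_ib_i$ are called \emph{free}, and the others \emph{bound}. The \emph{reduction} $\red(\mathbf c)$ of a colour sequence $\mathbf c$ is obtained by deleting, as long as possible, a colour $a_ib_i$ which directly follows some $a_lb_i$ or directly precedes some $a_ib_l$. The \emph{kernel} of an element of $\PP_n$ or $\FF_n$ is the reduction of its colour sequence.

\begin{theorem}[Dousse--Konan 2019]\label{th:DK}
For every reduced colour sequence $K$,
\[
\sum_{\pi\in\PP_n,\ \ker\pi=K}q^{|\pi|}=\sum_{F\in\FF_n,\ \ker F=K}q^{|F|}.
\]
Hence $\PP_n$ and $\FF_n$ have the same generating function when the symbols $a_i,b_i$ are counted in bound colours only. For $b_i=a_i^{-1}$, it equals $[x^0]\prod_{i=0}^{n-1}(-xa_iq;q)_\infty(-x^{-1}a_i^{-1};q)_\infty$.
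\end{theorem}

The proof in \cite{DK1} evaluates the two sides separately and compares them through $q$-binomial identities. In \cite{DK2}, the expression \eqref{eq:DK} is identified with the energy function of the tensor product of the vector crystal of $A_{n-1}^{(1)}$ and its dual. Kanade \cite{Kanade} has used these results to prove classical freeness at level $1$.

\subsubsection{Higher levels}
The grounded partitions of \cite{DK2} turn a perfect crystal of any level into a character formula with difference conditions. Identities of this kind at higher levels are due to Dousse, Hardiman and Konan \cite{DHK} for $A_1^{(1)}$, to Han \cite{Han} in classical affine types, and to Dombos, Dousse and Jang \cite{DDJ}. The last paper treats the symmetric tensor crystals of type $A$ and gives size-preserving bijections with cylindric partitions.

To our knowledge, the comparison with Frobenius partitions in Theorem \ref{th:DK}, which retains more information than the character, has not been extended beyond level $1$. This is the purpose of the present paper.

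\subsection{Statement of results}
Throughout, $n$ and $k$ are positive integers and $\mathcal X$ is the set of vectors $x=(x_0,\dots,x_{n-1})\in\N^n$ with sum $k$. Indices are read modulo $n$, and $x_{<t}=x_0+\dots+x_{t-1}$ for $0\le t\le n$. We fix $g\in\mathcal X$, which stands for the dominant weight $\Lambda=\sum_tg_t\Lambda_t$ of level $k$.

\subsubsection{The difference conditions at level $k$}
The colours are the monomials $a^xb^y=\prod_ta_t^{x_t}b_t^{y_t}$ with $x,y\in\mathcal X$. The colour $c_g=a^gb^g$ is the \emph{ground}.

\begin{definition}
For $c=a^xb^y$ and $c'=a^{x'}b^{y'}$, put $\Delta=\Delta_a+\Delta_b$, where
\[
\Delta_a(c,c')=\max_{0\le t<n}\bigl(x'_{<t}-x_{<t}+(x'_t-y_t)_+\bigr),\qquad
\Delta_b(c,c')=\max_{0\le t<n}\bigl(y_{<t}-y'_{<t}+(y_t-x'_t)_+\bigr).
\]
A \emph{Primc partition of weight $g$} is a sequence $\pi$ of integers $\pi_1,\pi_2,\dots$ with colours $c_1,c_2,\dots$, eventually equal to $0$ with colour $c_g$, such that
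\[
\pi_j-\pi_{j+1}\ge\Delta(c_j,c_{j+1})\qquad\text{for all }j\ge1.
\]
Its length $\ell(\pi)$ is the number of terms before this constant tail, and $|\pi|=\sum_j\pi_j$. The set of these sequences is denoted by $\PP_g$.
\end{definition}

We show in Section \ref{sec:energy} that $\Delta$ is the energy function of the tensor product of the $k$-th symmetric tensor crystal and its dual. So $\PP_g$ is the analogue of $\PP_n$ at level $k$.

\begin{example}
For $k=1$, the numbers $\Delta_a$ and $\Delta_b$ are the first two and the last two terms of \eqref{eq:DK}. Since $\Delta(c,a_0b_0)=\chi(c\ne a_0b_0)$, we have $\PP_{(1,0,\dots,0)}=\PP_n$.
\end{example}

Write $c_j=a^{x^j}b^{y^j}$. The \emph{shapes} of $\pi$ are the sequences $\lambda^t(\pi)$ given by
\[
\lambda^t_j(\pi)=\pi_j+x^j_{<t}-y^j_{<t}\qquad(0\le t<n),
\]
extended to $t\in\Z$ with period $n$. They are partitions, by Proposition \ref{prop:primc}.

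\subsubsection{Coloured Frobenius partitions of level $k$}
A \emph{hook} is a pair of integers $(u,v)$ with $u<v$. It \emph{covers} the integers $t$ with $u<t\le v$. It is \emph{nested} in $(u',v')$ if $u'<u$ and $v<v'$. A \emph{Frobenius symbol of charge $\gamma$} is a finite, possibly empty, set of hooks $(u_i,v_i)$ such that
\[
u_1<\dots<u_s<\gamma\le v_s<\dots<v_1.
\]
Let $(\gamma_c)_{c\in\Z}$ be the non-decreasing sequence in which every integer $t$ occurs $g_t$ times, indexed so that $\gamma_0<0\le\gamma_1$. Thus $\gamma_{c+k}=\gamma_c+n$.

\begin{definition}\label{def:frob}
A \emph{Frobenius partition of weight $g$} is a sequence $F=(F_c)_{c\in\Z}$, where $F_c$ is a Frobenius symbol of charge $\gamma_c$, such that for all $c$:
\begin{enumerate}
\item $F_{c+k}$ is the translate of $F_c$ by $(n,n)$;
\item for every $(u',v')\in F_{c+1}$ with $u'<\gamma_c$, there is some $(u,v)\in F_c$ with $u\le u'$ and $v\le v'$.
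\end{enumerate}
The set of these sequences is denoted by $\FF_g$.
\end{definition}

Such an $F$ is determined by $F_1,\dots,F_k$. The \emph{hooks of $F$} are those of all the $F_c$, counted with multiplicity. Finitely many of them cover a given integer $t$, and nesting is a partial order on these. The \emph{shape} $\lambda^t(F)$ is the Greene partition of this order: $\lambda^t_1(F)+\dots+\lambda^t_j(F)$ is the largest size of a union of $j$ antichains \cite{Greene}. It has period $n$ in $t$. We put
\[
h(F)=\max_t\ell(\lambda^t(F)),\qquad w(F)=\lambda^0_1(F).
\]
So $h(F)$ is the largest number of pairwise nested hooks, and $w(F)$ is the largest number of pairwise non-nested hooks covering $0$.

\begin{example}\label{ex:level1}
Let $g=(1,0,\dots,0)$. Condition (2) follows from (1), so $F$ is a single Frobenius symbol of charge $0$. Sending the column $(f_{a_i},f'_{b_l})$ to the hook $(i-n(f+1),\,l+nf')$ identifies $\FF_n$ with $\FF_g$.

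The hooks of $F_c$ covering $t$ form a chain, made of its first few hooks, and the translates of one hook form an antichain. Hence $\lambda^t_j(F)$ is the number of translates of the $j$-th hook which cover $t$. For $0\le t<n$, this is $f+f'+1+\chi(i<t)-\chi(l<t)$, the same formula as for a Primc part. In particular, $h(F)$ is the number of columns and $w(F)$ is the size of the first column.
\end{example}

\begin{example}\label{ex:running}
Let $n=k=2$ and $g=(1,1)$, so that $\gamma_c=c-1$. Take $F_1=\{(-2,2),(-1,0)\}$ and $F_2=\{(0,1)\}$. The hooks covering $0$ are $(-4,0),(-2,2),(-1,0)$, and those covering $1$ are $(-2,2),(0,1),(0,4)$. Both shapes equal $(2,1)$.
\end{example}

\subsubsection{The generalisations of Primc's identity}
Our main result is the following.

\begin{theorem}[The bijection]\label{th:bij}
For all $n,k\ge1$ and $g\in\mathcal X$, there is an explicit bijection
\[
\Theta:\PP_g\times\Par\longrightarrow\FF_g\times\Par
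\]
such that, if $\Theta(\pi,\nu)=(F,\rho)$, then
\begin{equation}\label{eq:shapes}
\lambda^t(\pi)+\nu=\lambda^t(F)\cup\rho\qquad\text{for all }t.
\end{equation}
\end{theorem}

To state the resulting identity, take one variable $z_I$ for each non-empty subset $I$ of $\Z/n\Z$, and put $q=z_{\Z/n\Z}$ and $z_\emptyset=1$. Given $\pi$ or $F$, attach to each cell $(i,j)$ of the plane the variable $z_I$, where $I$ is the set of those $t$ for which the diagram of $\lambda^t$ contains that cell. Let $z^\pi$, respectively $z^F$, be the product of all these variables.

\begin{theorem}[Polynomial identity at every level]\label{th:poly}
For all $n,k\ge1$, $g\in\mathcal X$ and $L,M\ge0$,
\begin{equation}\label{eq:poly}
\sum_{\substack{\pi\in\PP_g\\ \ell(\pi)\le L,\ \pi_1\le M}}z^\pi\qb{L+M-\pi_1}{L}
=\sum_{\substack{F\in\FF_g\\ h(F)\le L,\ w(F)\le M}}z^F\qb{L+M-h(F)}{M}.
\end{equation}
\end{theorem}

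For instance, when $g=(1,1)$ and $L=M=1$, both sides equal $1+z_{\{0\}}+z_{\{1\}}+4q+3qz_{\{1\}}+qz_{\{1\}}^2$. Letting $M$, and then $L$, tend to infinity gives the next statement.

\begin{corollary}\label{cor:limit}
We have
\[
\sum_{\substack{\pi\in\PP_g\\ \ell(\pi)\le L}}z^\pi=\sum_{\substack{F\in\FF_g\\ h(F)\le L}}\frac{(q;q)_L}{(q;q)_{L-h(F)}}\,z^F
\qquad\text{and}\qquad
\sum_{\pi\in\PP_g}z^\pi=\sum_{F\in\FF_g}z^F.
\]
\end{corollary}

To recover the usual colour variables, substitute
\[
z_I=q^{\chi(0\in I)}\prod_{t\notin I,\ t+1\in I}a_t\prod_{t\in I,\ t+1\notin I}b_t.
\]
A Primc part of size $p$ and colour $a^xb^y$ then contributes $q^p\prod_ta_t^{(x_t-y_t)_+}b_t^{(y_t-x_t)_+}$. In other words, the symbols are counted after all free factors $a_tb_t$ have been cancelled. By Example \ref{ex:level1}, the case $g=(1,0,\dots,0)$ of the second identity is the statement on bound colours in Theorem \ref{th:DK}.

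A further specialisation gives the character of the standard module $L(\Lambda)$.

\begin{corollary}[Characters and principal specialisation]\label{cor:char}
Let $n\ge2$, and let $\alpha_t$ be the simple roots of $A_{n-1}^{(1)}$, with sum $\delta$. Then
\[
\sum_{F\in\FF_g}\ \prod_{c=1}^k\ \prod_{(u,v)\in F_c}e^{-\alpha_{u+1}-\dots-\alpha_v}=\frac{e^{-\Lambda}\operatorname{ch}L(\Lambda)}{(e^{-\delta};e^{-\delta})_\infty}.
\]
In particular, let $\|F\|$ be the sum of $v-u$ over the hooks of $F_1,\dots,F_k$, and put $m=n+k$ and $d_{ij}=j-i+g_i+\dots+g_{j-1}$. Then
\[
\sum_{F\in\FF_g}\zeta^{\|F\|}=\frac{(\zeta^m;\zeta^m)_\infty^{n-1}}{(\zeta;\zeta)_\infty^n}\prod_{0\le i<j<n}(\zeta^{d_{ij}};\zeta^m)_\infty(\zeta^{m-d_{ij}};\zeta^m)_\infty.
\]
\end{corollary}

At level $1$, the kernel can be kept together with both bounds.

\begin{theorem}[Polynomial identity with a given kernel]\label{th:kernel}
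For every reduced colour sequence $K$ and all $L,M\ge0$,
\[
\sum_{\substack{\pi\in\PP_n,\ \ker\pi=K\\ \ell(\pi)\le L,\ \pi_1\le M}}q^{|\pi|}\qb{L+M-\pi_1}{L}
=\sum_{\substack{F\in\FF_n,\ \ker F=K\\ h(F)\le L,\ w(F)\le M}}q^{|F|}\qb{L+M-h(F)}{M}.
\]
\end{theorem}

Theorem \ref{th:DK} is the limit $L,M\to\infty$. We do not define a reduced colour sequence for $k>1$, where \eqref{eq:shapes} takes over its role. The Capparelli type identities of \cite{DK1} are not considered here.

\medskip
Several ingredients come from earlier work. Proposition \ref{prop:burge} is a periodic form of Burge's correspondence \cite{Burge}, written with growth diagrams as in \cite{Kratt}. Periodic correspondences of this kind go back to Sagan and Stanley \cite{SS}; see also \cite{Langer,IMSS}. Imamura, Mucciconi and Sasamoto \cite{IMS} proved an identity between $q$-Whittaker and skew Schur functions which has a form similar to Corollary \ref{cor:limit}, with no level restriction. Definition \ref{def:frob} is modelled on Viennot's shadow lines, in the affine form of \cite{CPY}, and on the polytopes of Feigin, Fourier and Littelmann \cite{FFL}. The formula for $\Delta$ was suggested by the energy function of \cite{NY} and the combinatorial $R$-matrix of \cite{KOY}. The main new step is the treatment of the level restriction, in Lemmas \ref{lem:link} and \ref{lem:step}.

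Section \ref{sec:primc} encodes Primc partitions by periodic sequences of interlacing partitions, and Section \ref{sec:frob} encodes Frobenius partitions by tableaux. The two are matched in Section \ref{sec:bij}, where Theorems \ref{th:bij} and \ref{th:poly} are proved. Theorem \ref{th:kernel} is proved in Section \ref{sec:kernel}, which uses only Section \ref{sec:primc}, and Corollary \ref{cor:char} in Section \ref{sec:energy}. A technical lemma on tableaux is left for Section \ref{sec:tech}.

\section{Primc partitions and oscillating sequences}\label{sec:primc}

\subsection{Definitions}
We write $\mu\prec\lambda$ if $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$, and we put
\[
T_j(\lambda/\mu)=\sum_{i\ge j}(\lambda_i-\mu_i).
\]
Sequences of partitions indexed by $t\in\Z$ are called \emph{periodic} if they have period $n$.

\begin{definition}
Let $\OO_g$ be the set of periodic sequences $(\lambda^t,\mu^t)$ such that $\mu^t\prec\lambda^t\succ\mu^{t+1}$ and
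\begin{equation}\label{eq:level}
T_j(\lambda^{t+1}/\mu^{t+1})+g_t\ \ge\ T_j(\lambda^t/\mu^t)+(\lambda^{t+1}_j-\lambda^t_j)_+\qquad\text{for all $t$ and $j$.}
\end{equation}
\end{definition}

A \emph{staircase} is a non-decreasing function $X:\Z\to\Z$ with $X_{t+n}=X_t+k$. It is determined by $X_0$ and by its vector of \emph{steps} $x_t=X_{t+1}-X_t$, which lies in $\mathcal X$. Let $G$ be the staircase with $G_0=0$ and steps $g$.

\begin{definition}
An \emph{array} is a sequence of pairs of staircases $(X^j,Y^j)_{j\ge1}$, eventually equal to $(G,G)$, whose steps $x^j,y^j$ satisfy, for all $t$ and $j$,
\begin{equation}\label{eq:array}
X^j_t-X^{j+1}_t\ge(x^{j+1}_t-y^j_t)_+,\qquad Y^{j+1}_t-Y^j_t\ge(y^j_t-x^{j+1}_t)_+.
\end{equation}
Its colours are $c_j=a^{x^j}b^{y^j}$.
\end{definition}

\subsection{The correspondence}

\begin{lemma}\label{lem:array}
The formulas $\lambda^t_j=X^j_t-Y^j_t$ and $\mu^t_j=X^{j+1}_t-Y^j_t$ define a bijection from arrays to $\OO_g$.
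\end{lemma}

\begin{proof}
For eventually zero periodic integer sequences $\lambda^t,\mu^t$, these formulas are inverted by
\[
X^j_t=G_t+T_j(\lambda^t/\mu^t),\qquad Y^j_t=X^j_t-\lambda^t_j.
\]
Condition \eqref{eq:level} says exactly that $x^j_t\ge0$ and $y^j_t\ge0$. Moreover,
\[
X^j_t-X^{j+1}_t=\lambda^t_j-\mu^t_j,\qquad Y^{j+1}_t-Y^j_t=\mu^t_j-\lambda^t_{j+1},\qquad x^{j+1}_t-y^j_t=\mu^{t+1}_j-\mu^t_j.
\]
So \eqref{eq:array} reads $\lambda^t_j\ge\max(\mu^t_j,\mu^{t+1}_j)$ and $\min(\mu^t_j,\mu^{t+1}_j)\ge\lambda^t_{j+1}$. These are the interlacing conditions, and they force $\lambda^t$ and $\mu^t$ to be partitions.
\end{proof}

\begin{proposition}\label{prop:primc}
There is a bijection from $\PP_g\times\Par$ to the set of arrays, and hence to $\OO_g$. The image of $(\pi,\nu)$ has the same colours as $\pi$ and satisfies $\lambda^t=\lambda^t(\pi)+\nu$. Moreover, each $\lambda^t(\pi)$ is a partition, and $\ell(\pi)=\max_t\ell(\lambda^t(\pi))$.
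\end{proposition}

\begin{proof}
Put $\xi_j=X^j_0$ and $\eta_j=-Y^j_0$. By the definitions of $\Delta_a$ and $\Delta_b$, the inequalities \eqref{eq:array} hold for all $t$ if and only if
\[
\xi_j-\xi_{j+1}\ge\Delta_a(c_j,c_{j+1}),\qquad \eta_j-\eta_{j+1}\ge\Delta_b(c_j,c_{j+1}).
\]
Both $\Delta_a$ and $\Delta_b$ vanish at $(c_g,c_g)$, so we may set
\[
\eta^\circ_j=\sum_{i\ge j}\Delta_b(c_i,c_{i+1}),\qquad \pi_j=\xi_j+\eta_j^\circ,\qquad\nu_j=\eta_j-\eta_j^\circ.
\]
The two inequalities become $\pi\in\PP_g$ and $\nu\in\Par$. This is the bijection, and
\[
\lambda^t_j=\xi_j+\eta_j+x^j_{<t}-y^j_{<t}=\lambda^t_j(\pi)+\nu_j\qquad(0\le t<n).
\]
Taking $\nu=\emptyset$ shows that $\lambda^t(\pi)$ is a partition. In that case, by the inverse formulas in Lemma \ref{lem:array}, we have $\lambda^t_j=0$ for all $t$ and all $j>J$ if and only if $X^j=Y^j=G$ for all $j>J$. This is equivalent to $\ell(\pi)\le J$.
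\end{proof}

\section{Coloured Frobenius partitions and tableaux}\label{sec:frob}

\subsection{Preliminaries on tableaux}\label{sub:tab}
Our alphabet consists of $\Z$ followed by infinitely many \emph{large letters}. Words are identified with their insertion tableaux, so that products are taken in the plactic monoid. A \emph{row} is a possibly empty non-decreasing word, and $\sh U$ is the shape of $U$. Erasing the letters smaller than $t$ defines a morphism $U\mapsto U|_{\ge t}$ of this monoid, and we write $U|_{>t}=U|_{\ge t+1}$. We use the following classical facts \cite{Fulton,Lothaire}.

\begin{enumerate}
\item[(T1)] If $R$ is a row, then $\sh U\prec\sh(UR)$, and the letters of $R$ create the new cells from left to right. If $\mu\prec\sh V$, there is a unique factorisation $V=UR$ with $\sh U=\mu$ and $R$ a row.
\item[(T2)] If $V$ has letters $\ge t$, then $\sh(V|_{>t})\prec\sh V$. If $U$ has letters $>t$ and $\sh U\prec\lambda$, there is a unique $V$ with letters $\ge t$ such that $\sh V=\lambda$ and $V|_{>t}=U$.
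\item[(T3)] The sum of the first $j$ parts of the shape of a word is the largest size of a union of $j$ non-decreasing subwords \cite{Greene}.
\end{enumerate}
Fact (T2) is the evident statement about erasing the largest letter, transported by Sch\"utzenberger's duality.

We also need two formulas for shapes, which are proved in Section \ref{sec:tech}.

\begin{lemma}\label{lem:shapes}
Let $U$ be a tableau and let $R$ and $R'$ be rows.
\begin{enumerate}
\item Let $S$ and $E$ be the first and second rows of the tableau $RR'$, so that $RR'=ES$. Let $\sigma,\beta,\kappa,\tau$ be the shapes of $U$, $UR$, $URR'$, $UE$. Then, for $j\ge1$,
\[
T_j(\kappa/\tau)=\kappa_j-\beta_j+\max\bigl(T_j(\beta/\sigma),\,T_{j+1}(\kappa/\tau)\bigr).
\]
\item Suppose that $U$ and $R$ have letters $\ge t$, and that $t$ occurs $m$ times in $R$. Let $\alpha,\lambda,\sigma,\beta$ be the shapes of $U$, $UR$, $U|_{>t}$, $(UR)|_{>t}$. Then the numbers $\omega_j=m+T_j(\beta/\sigma)$ satisfy
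\[
\omega_1=T_1(\lambda/\alpha),\qquad\omega_{j+1}=\max\bigl(T_{j+1}(\lambda/\alpha),\,\omega_j-\beta_j+\lambda_{j+1}\bigr).
\]
\end{enumerate}
\end{lemma}

In (2), the pair $(\sigma,m)$ is therefore a function of $\alpha,\beta,\lambda$ alone. This function is Burge's \emph{local rule}.

\begin{lemma}\label{lem:local}
For fixed $\alpha$ and $\beta$, the local rule $\lambda\mapsto(\sigma,m)$ is a bijection from $\{\lambda:\alpha\prec\lambda\succ\beta\}$ to $\{\sigma:\alpha\succ\sigma\prec\beta\}\times\N$. It satisfies $|\lambda|+|\sigma|=|\alpha|+|\beta|+m$.
\end{lemma}

\begin{proof}
Fix a tableau $V$ of shape $\beta$ with letters $>t$. Consider the pairs $(U,R)$ with letters $\ge t$ such that $\sh U=\alpha$ and $(UR)|_{>t}=V$. By (T2) followed by (T1), they are in bijection with the partitions $\lambda$. By (T1) followed by (T2), they are in bijection with the pairs $(\sigma,m)$. The last assertion is the formula for $\omega_1$.
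\end{proof}

\subsection{Frobenius partitions as sequences of rows}
A sequence of rows $(S_t)_{t\in\Z}$ is \emph{periodic} if $S_{t+n}$ is obtained from $S_t$ by adding $n$ to every integer letter. We write $S_t=S_t^0S_t^-$, where $S^0_t$ consists of the first $g_t$ letters of $S_t$, or of all its letters if there are fewer.

\begin{definition}
Let $\mathcal C$ be the set of periodic sequences $C=(C_t)$, where $C_t$ is a row of integers $>t$. A \emph{carrier} for $C$ is a periodic sequence $(S_t)$, where $S_t$ is a row of integers $\ge t$, such that $S_{t+1}$ is the first row of $S_t^-C_t$ for all $t$.
\end{definition}

\begin{proposition}\label{prop:rows}
The set $\FF_g$ is in bijection with the set of pairs consisting of some $C\in\mathcal C$ and a carrier for $C$. The row $C_t$ lists, with multiplicity, the integers $v$ such that $(t,v)$ is a hook of $F$.
\end{proposition}

\begin{proof}
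For $t\le\gamma_c$, put
\[
s_c(t)=\min\{v:(u,v)\in F_c,\ u<t\},
\]
with $\min\emptyset=+\infty$. This identifies the Frobenius symbols of charge $\gamma_c$ with the non-increasing functions on $\Z_{\le\gamma_c}$ which take values in $\Z_{\ge\gamma_c}\cup\{+\infty\}$ and equal $+\infty$ for $t\ll0$. Indeed, for $t<\gamma_c$, we have $(t,v)\in F_c$ if and only if $v=s_c(t+1)<s_c(t)$. The conditions of Definition \ref{def:frob} become
\[
s_{c+k}(t+n)=s_c(t)+n,\qquad s_c(t)\le s_{c+1}(t)\qquad(t\le\gamma_c).
\]

Now $t\le\gamma_c$ if and only if $c>G_t$. Let $S_t$ be the row of finite terms of the sequence $(s_c(t))_{c>G_t}$. There are finitely many, by periodicity. We obtain a periodic sequence of rows such that $S_t$ has letters $\ge t$ and $S_{t+1}\le S_t^-$ entry by entry, where rows are padded with $+\infty$.

Conversely, given such a sequence, let $s_c(t)$ be the $(c-G_t)$-th entry of $S_t$. It is non-increasing in $t$, and $s_c(t)\ge s_c(\gamma_c)\ge\gamma_c$. It equals $+\infty$ for $t\ll0$, because the rows have bounded length. So the sequence comes from a unique $F$.

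Finally, the letters of a row $C$ inserted into a row $S$ land in strictly increasing positions, and each strictly lowers the entry in its position. Conversely, if $S'\le S$, inserting the entries of $S'$ which are strictly smaller than those of $S$ turns $S$ into $S'$. Hence $S_{t+1}\le S_t^-$ if and only if $S_{t+1}$ is the first row of $S^-_tC_t$ for some row $C_t$. This row is unique, and it consists of the values $s_c(t+1)$ which are smaller than $s_c(t)$.
\end{proof}

\subsection{The periodic Burge correspondence}
For each partition $\rho$, fix a tableau $N_\rho$ of shape $\rho$ filled with large letters. For $C\in\mathcal C$ and $s\le t$, put
\[
Q_{s,t}=N_\rho\cdot(\cdots C_{s-2}C_{s-1})|_{\ge t},\qquad Q_t=Q_{t,t}.
\]
By periodicity the product is finite, and $Q_{s,t}=N_\rho$ when $t-s$ is large. Note that $Q_{t+1}=Q_t|_{>t}\cdot C_t$.

\begin{proposition}\label{prop:burge}
Put $\lambda^t=\sh Q_t$ and $\beta^t=\sh(Q_t|_{>t})$. The map $(C,\rho)\mapsto(\lambda^t,\beta^t)$ is a bijection from $\mathcal C\times\Par$ to the set of periodic sequences satisfying $\lambda^t\succ\beta^t\prec\lambda^{t+1}$. If $C$ comes from $F\in\FF_g$, then $\lambda^t=\lambda^t(F)\cup\rho$.
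\end{proposition}

\begin{proof}
Put $\kappa(s,t)=\sh Q_{s,t}$, so that $\lambda^t=\kappa(t,t)$ and $\beta^t=\kappa(t,t+1)$. For $u<v$, let $m(u,v)$ be the multiplicity of $v$ in $C_u$. We have $Q_{u+1,v}=Q_{u,v}\cdot C_u|_{\ge v}$. So the local rule with $\alpha=\kappa(u,v)$ and $\beta=\kappa(u+1,v+1)$ sends
\begin{equation}\label{eq:growth}
\kappa(u+1,v)\longmapsto\bigl(\kappa(u,v+1),\,m(u,v)\bigr).
\end{equation}

Start from any periodic sequence with $\lambda^t\succ\beta^t\prec\lambda^{t+1}$. By induction on $t-s$, the rule \eqref{eq:growth} defines all the $\kappa(s,t)$ and $m(u,v)$. They are invariant under translation by $(n,n)$, and
\[
\kappa(s,t+1)\prec\kappa(s,t),\qquad\kappa(s-1,t)\prec\kappa(s,t).
\]
The sum of the sizes over one period of the diagonal $t-s=r$ is non-increasing in $r$, hence eventually constant. From then on these inclusions are equalities. Thus $\kappa(s,t)$ is a fixed partition $\rho$ for $t-s$ large, and $m$ vanishes there by the size relation in Lemma \ref{lem:local}. This defines a pair $(C,\rho)$.

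By Lemma \ref{lem:local} and descending induction on $t-s$, the partitions $\kappa(s,t)$ are in turn determined by $m$ and $\rho$. The two constructions are therefore inverse to each other.

The word $(\cdots C_{t-2}C_{t-1})|_{\ge t}$ lists the second coordinates of the hooks covering $t$, in lexicographic order of the hooks. Its non-decreasing subwords are exactly the antichains for nesting. No non-decreasing subword of the word defining $Q_t$ meets both this word and $N_\rho$. So (T3) gives $\lambda^t=\lambda^t(F)\cup\rho$.
\end{proof}

\section{Bijection between $\PP_g\times\Par$ and $\FF_g\times\Par$}\label{sec:bij}

Two periodic sequences now interlace with $(\lambda^t)$: the sequence $(\mu^t)$ of Section \ref{sec:primc}, and the sequence $(\beta^t)$ of Section \ref{sec:frob}. We show that $(\mu^t)$ contains the same information as $(\beta^t)$ together with a carrier.

\subsection{Linked partitions}\label{sub:link}
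In this subsection we fix $t$, two partitions $\lambda$ and $\lambda^+$, and $\mu\prec\lambda$. Put $e_j=(T_j(\lambda/\mu)-g_t)_+$. For a partition $\beta$ with $\lambda\succ\beta\prec\lambda^+$, define
\begin{equation}\label{eq:omega}
\omega_1=e_1,\qquad\omega_{j+1}=\max(e_{j+1},\,\omega_j-\beta_j+\lambda_{j+1}).
\end{equation}

\begin{definition}
We say that $\beta$ \emph{links $\mu$ to a partition $\mu^+\prec\lambda^+$} if the numbers $B_j=T_j(\lambda^+/\mu^+)$ satisfy
\begin{equation}\label{eq:link}
B_j=\lambda^+_j-\beta_j+\max(\omega_j,B_{j+1})\qquad\text{for all }j\ge1.
\end{equation}
\end{definition}

Since $B_j=0$ for large $j$, a given $\beta$ links $\mu$ to at most one partition. If it does link $\mu$ to some partition, then $\omega_j=0$ for large $j$.

\begin{lemma}\label{lem:link}
Let $\mu^+\prec\lambda^+$. Some $\beta$ links $\mu$ to $\mu^+$ if and only if $\mu^+\prec\lambda$ and
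\begin{equation}\label{eq:levelloc}
B_j+g_t\ge T_j(\lambda/\mu)+(\lambda_j^+-\lambda_j)_+\qquad\text{for all }j\ge1.
\end{equation}
In that case $\beta$ is unique.
\end{lemma}

\begin{proof}
Put
\[
p_j=\lambda^+_j-\beta_j,\qquad l_j=(\lambda^+_j-\lambda_j)_+,\qquad r_j=\lambda^+_j-\max(\lambda_{j+1},\lambda^+_{j+1}).
\]
The condition $\lambda\succ\beta\prec\lambda^+$ means that $l_j\le p_j\le r_j$ for all $j$. Likewise, $\lambda\succ\mu^+\prec\lambda^+$ means that $l_j\le B_j-B_{j+1}\le r_j$ for all $j$. Since $r_j+l_{j+1}=\lambda_j^+-\lambda_{j+1}$, the recursion \eqref{eq:omega} can be written
\begin{equation}\label{eq:omega2}
\omega_{j+1}+l_{j+1}=\max(e_{j+1}+l_{j+1},\ \omega_j+p_j-r_j).
\end{equation}

Assume \eqref{eq:link}. Then $B_j\ge\omega_j+l_j\ge e_j+l_j$, which implies \eqref{eq:levelloc}. Also $B_j-B_{j+1}\ge p_j\ge l_j$. By \eqref{eq:omega2},
\[
p_j+\omega_j\le r_j+\omega_{j+1}+l_{j+1}\le r_j+B_{j+1}.
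\]
Together with $p_j\le r_j$, this gives $B_j-B_{j+1}\le r_j$. Hence $\mu^+\prec\lambda$.

Conversely, assume $\mu^+\prec\lambda$ and \eqref{eq:levelloc}. Then $B_j\ge l_j$, and so $B_j\ge e_j+l_j$. Starting from $\omega_1=e_1$, equation \eqref{eq:link} forces
\[
p_j=\min(B_j-\omega_j,\ B_j-B_{j+1}),
\]
and \eqref{eq:omega2} then determines $\omega_{j+1}$. This proves uniqueness, and it remains to check that $l_j\le p_j\le r_j$. The upper bound is clear. The lower bound follows from the inequality $\omega_j+l_j\le B_j$, which we prove by induction. It holds for $j=1$. Moreover $\omega_j+p_j-r_j\le B_j-r_j\le B_{j+1}$, so \eqref{eq:omega2} gives $\omega_{j+1}+l_{j+1}\le B_{j+1}$.
\end{proof}

The next lemma shows that a link describes one step of a carrier.

\begin{lemma}\label{lem:step}
Let $Q=Q'S$ have letters $\ge t$, where $S$ is a row, and let $C_t$ be a row with letters $>t$. Suppose that $Q$, $Q'$, $Q|_{>t}$ and $Q|_{>t}C_t$ have shapes $\lambda$, $\mu$, $\beta$ and $\lambda^+$. Write $S=S^0S^-$, where $S^0$ consists of the first $\min(g_t,|S|)$ letters.
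\begin{enumerate}
\item The letter $t$ does not occur in $S^-$ if and only if $\omega_j=0$ for large $j$.
\item In that case, let $S^+$ and $E'$ be the first and second rows of $S^-C_t$, and put $E=S^0E'$. Then
\[
Q|_{>t}C_t=(Q'E)|_{>t}\cdot S^+,
\]
and $\beta$ links $\mu$ to the shape of $(Q'E)|_{>t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $U=Q'S^0$. By (T1), the letters of $S^0$ create the leftmost, hence lowest, cells of $\lambda/\mu$. So $T_j(\lambda/\sh U)=e_j$. Let $m$ be the multiplicity of $t$ in $S^-$, and let $\sigma=\sh(U|_{>t})$. By Lemma \ref{lem:shapes}(2) with $R=S^-$, the numbers \eqref{eq:omega} are $\omega_j=m+T_j(\beta/\sigma)$. This proves (1).

If $m=0$, then $Q|_{>t}C_t=U|_{>t}S^-C_t=U|_{>t}E'S^+$ and $U|_{>t}E'=(Q'E)|_{>t}$. Lemma \ref{lem:shapes}(1), applied to the tableau $U|_{>t}$ and the rows $S^-$ and $C_t$, is exactly \eqref{eq:link}.
\end{proof}

\subsection{Carriers and periodic links}

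\begin{proposition}\label{prop:carrier}
Fix $(C,\rho)\in\mathcal C\times\Par$, and let $Q_t,\lambda^t,\beta^t$ be as in Proposition \ref{prop:burge}. The carriers for $C$ are in bijection with the periodic sequences $\mu^t\prec\lambda^t$ such that, for every $t$, the partition $\beta^t$ links $\mu^t$ to $\mu^{t+1}$ (with $\lambda=\lambda^t$ and $\lambda^+=\lambda^{t+1}$).
\end{proposition}

\begin{proof}
\emph{From a carrier to the links.} Let $(S_t)$ be a carrier. The row $S_t^-$ does not contain $t$, since this letter could not be bumped and would remain in $S_{t+1}$. Let $E_t$ be the product of $S^0_t$ and the second row of $S_t^-C_t$, so that $S_tC_t=E_tS_{t+1}$. Put
\begin{equation}\label{eq:Qprime}
Q'_t=N_\rho\cdot(\cdots E_{t-2}E_{t-1})|_{\ge t}.
\end{equation}
For $s<t$ we have $S_sC_s\cdots C_{t-1}=E_s\cdots E_{t-1}S_t$. For $s\ll t$, the row $S_s$ has no letter $\ge t$. Erasing the letters smaller than $t$ therefore gives $Q_t=Q'_tS_t$. Also $Q'_{t+1}=(Q'_tE_t)|_{>t}$. By Lemma \ref{lem:step}, the periodic sequence $\mu^t=\sh Q'_t$ has the required property.

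\emph{From the links to a carrier.} Given $(\mu^t)$, use (T1) to factor $Q_t=Q'_tS_t$ with $\sh Q'_t=\mu^t$. By uniqueness, $(S_t)$ is periodic. As $\beta^t$ links $\mu^t$ to $\mu^{t+1}$, Lemma \ref{lem:step}(1) shows that $S_t^-$ does not contain $t$. Part (2) of that lemma then gives a factorisation of $Q_{t+1}$. Its first factor has shape $\mu^{t+1}$, because $\beta^t$ links $\mu^t$ to only one partition. By (T1), it follows that $S_{t+1}$ is the first row of $S_t^-C_t$ and that
\begin{equation}\label{eq:Qrec}
Q'_{t+1}=(Q'_tE_t)|_{>t}.
\end{equation}

We must check that $S_t$ contains no large letter. The number of large letters in $S_t$ is non-increasing in $t$ and periodic, hence constant. Suppose that it is positive. Then $S_t^-$ ends with a large letter, which is not bumped, so inserting $C_t$ does not lengthen the row. Thus $|S_{t+1}|=|S_t|-g_t$ for all $t$. This contradicts periodicity, as $k\ge1$. So $(S_t)$ is a carrier.

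\emph{The two maps are inverse.} Starting from a carrier, we recover it by the uniqueness in (T1). Starting from $(\mu^t)$, iterate \eqref{eq:Qrec} to get $Q'_t=(Q'_sE_s\cdots E_{t-1})|_{\ge t}$. For $s\ll t$, the row $S_s$ has no letter $\ge t$, so $Q'_s|_{\ge t}=Q_s|_{\ge t}=N_\rho$. Hence $Q'_t$ is given by \eqref{eq:Qprime}, and we recover $(\mu^t)$.
\end{proof}

\subsection{Proofs of Theorems \ref{th:bij} and \ref{th:poly}}

\begin{proof}[Proof of Theorem \ref{th:bij}]
Let $(\pi,\nu)\in\PP_g\times\Par$. We construct $\Theta(\pi,\nu)$ in four steps, each of which is a bijection.

\smallskip
\textbf{Step 1:} Proposition \ref{prop:primc} gives $(\lambda^t,\mu^t)\in\OO_g$, with $\lambda^t=\lambda^t(\pi)+\nu$.

\textbf{Step 2:} By Lemma \ref{lem:link}, a periodic sequence with $\mu^t\prec\lambda^t$ lies in $\OO_g$ if and only if, for each $t$, some $\beta^t$ links $\mu^t$ to $\mu^{t+1}$. These $\beta^t$ are unique, hence periodic, and we adjoin them to the data.

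\textbf{Step 3:} Proposition \ref{prop:burge} replaces $(\lambda^t,\beta^t)$ by a pair $(C,\rho)$, and Proposition \ref{prop:carrier} replaces $(\mu^t)$ by a carrier for $C$.

\textbf{Step 4:} Proposition \ref{prop:rows} replaces $C$ and its carrier by some $F\in\FF_g$.

\smallskip
By Proposition \ref{prop:burge}, we have $\lambda^t=\lambda^t(F)\cup\rho$. This proves \eqref{eq:shapes}.
\end{proof}

\begin{example}
We compute $\Theta^{-1}(F,\emptyset)$ for the Frobenius partition of Example \ref{ex:running}. We have $C_0=1\,4$, $C_1=2$, $S_0=0$ and $S_1=1\,4$. The factorisations $Q_t=Q'_tS_t$ given by \eqref{eq:Qprime} are $Q_0=(0\,2)(0)$ and $Q_1=(2)(1\,4)$. So $\mu^0=(2)$ and $\mu^1=(1)$. The corresponding array has $x^1=y^1=(2,0)$ and $x^2=y^2=(1,1)$, and we find
\[
\pi=2_{a_0^2b_0^2}+1_{a_0a_1b_0b_1},\qquad\nu=\emptyset.
\]
\end{example}

\begin{proof}[Proof of Theorem \ref{th:poly}]
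Attach a monomial in the $z_I$ to each element of $\OO_g$, using its partitions $\lambda^t$ as in the introduction. We sum these monomials over the elements with $\lambda^0_1\le M$ and $\ell(\lambda^t)\le L$ for all $t$. There are finitely many, as $\lambda_1^t\le\lambda^0_1+k$.

Adding $\nu$ to all the shapes inserts $\nu_j$ cells with variable $q$ at the start of row $j$, and shifts the other cells. So the monomial of $(\pi,\nu)$ is $z^\pi q^{|\nu|}$. By Proposition \ref{prop:primc}, the bounds read $\ell(\pi)\le L$, $\ell(\nu)\le L$ and $\pi_1+\nu_1\le M$. Summing over $\nu$ gives the left-hand side of \eqref{eq:poly}.

Taking the union with $\rho$ has the same effect on columns. So the monomial of $(F,\rho)$ is $z^Fq^{|\rho|}$. The bounds read $h(F)+\ell(\rho)\le L$, $w(F)\le M$ and $\rho_1\le M$. Summing over $\rho$ gives the right-hand side.
\end{proof}

\begin{remark}
The factor $\Par$ can be cancelled by a standard recursion \cite{FP}, which yields a bijection $\Phi:\PP_g\to\FF_g$ with $z^{\Phi(\pi)}=z^\pi$. Suppose that $\Phi$ is known in degrees smaller than that of $z^\pi$. Start from $(F,\rho)=\Theta(\pi,\emptyset)$ and, while $\rho\ne\emptyset$, replace $(F,\rho)$ by $\Theta(\Phi^{-1}(F),\rho)$. Each step is reversible and stays within a finite set, so the process stops, at some $(\Phi(\pi),\emptyset)$. We do not have a non-recursive description of $\Phi$.
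\end{remark}

\section{Level $1$ and kernels}\label{sec:kernel}

In this section $g=(1,0,\dots,0)$. Arrays can then be matched with Frobenius partitions without using tableaux.

\subsection{Arrays as lattice paths}
Every staircase now has the form $t\mapsto\lceil(t-u)/n\rceil$ for a unique $u\in\Z$. Let $u_j$ and $v_j$ correspond in this way to $X^j$ and $Y^j$. Then $\lambda^t_j$ is the number of translates of $(u_j,v_j)$ covering $t$. The colour $c_j$ is $a_{u_j}b_{v_j}$, with indices modulo $n$, and we call the point $P_j=(u_j,v_j)$ \emph{free} if $u_j\equiv v_j \pmod n$. By \eqref{eq:array}, an array is a sequence of points, eventually $(0,0)$, such that
\begin{itemize}
\item $u_j\le u_{j+1}$, with equality only if $P_j$ is free;
\item $v_j\ge v_{j+1}$, with equality only if $P_{j+1}$ is free.
\end{itemize}

\begin{proposition}\label{prop:level1}
There is a bijection $(F,\rho)\mapsto(P_j)$ from $\FF_n\times\Par$ to the set of arrays such that $\lambda^t=\lambda^t(F)\cup\rho$. If $\mathbf c$ is the colour sequence of $F$ and $J$ is large, then $\red(c_1,\dots,c_J)=\red(\mathbf c,a_0b_0)$.
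\end{proposition}

\begin{proof}
To a sequence of points, eventually $(0,0)$, with $u_j$ non-decreasing and $v_j$ non-increasing, attach a lattice path. It comes down vertically from infinity to $P_1$, and goes from $P_j$ to $P_{j+1}$ first rightwards and then downwards. Call \emph{corners} the points where it turns from down to right. They are terms of the sequence, they determine the path, and they form a Frobenius symbol $F$ of charge $0$. Every such symbol arises.

A term $P_j$ which is not repeated fails to be a corner exactly when $u_j=u_{j+1}$ or $v_j=v_{j-1}$. Hence the sequence is an array if and only if all its terms are free, except possibly for one copy of each corner.

Each unit step of the path lowers $v-u$ by one. So, for every $p\ge1$, the path has exactly one point with $v-u=np$. An array is thus determined by $F$ and by the number of additional copies of each of these free points, and these numbers are arbitrary. We take them as the multiplicities of the parts $p$ in $\rho$. A free point with $v-u=np$ contributes a part $p$ to every $\lambda^t$, so $\lambda^t=\lambda^t(F)\cup\rho$ by Example \ref{ex:level1}.

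An additional point either shares its first coordinate with the next term or its second coordinate with the previous one. So its colour may be deleted in the reduction. Deleting these points one at a time does not change the path, and leaves the corners followed by copies of $(0,0)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:kernel}}
Let $D(K)$ be the left-hand side minus the right-hand side. The conditions defining $\PP_n$ and $\FF_n$ involve only the relative order of the indices. So $D(K)$ does not depend on $n$, as long as $n$ exceeds the indices in $K$, and $D(K)=D(K^+)$, where $K^+$ is obtained by increasing all indices by one.

Combine Propositions \ref{prop:primc} and \ref{prop:level1}, with $n+1$ in place of $n$, and count as in the proof of Theorem \ref{th:poly}. We find that the identity holds when both sums are taken over the objects whose colour sequence $\mathbf c$ has a prescribed value of $\red(\mathbf c,a_0b_0)$. This value is $\red(\mathbf c)$ if $\red(\mathbf c)$ ends with the symbol $b_0$, and $(\red(\mathbf c),a_0b_0)$ otherwise. So it equals $(K^+,a_0b_0)$ if and only if $\red(\mathbf c)$ is $K^+$ or $(K^+,a_0b_0)$. Therefore
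\[
D(K)=D(K^+)=-D(K^+,a_0b_0).
\]
The last kernel is longer than $K$, and $D$ vanishes on kernels of length greater than $L$. By descending induction on the length, $D(K)=0$. \qed

\section{The energy function and characters}\label{sec:energy}

Let $n\ge2$. The $k$-th symmetric tensor crystal $\mathcal B$ has vertices $y\in\mathcal X$. The operator $\tilde f_t$ moves a unit from $y_{t-1}$ to $y_t$, and $\varphi_t=y_{t-1}$, $\varepsilon_t=y_t$. In the dual crystal $\mathcal B^\vee$, it moves a unit from $x_t$ to $x_{t-1}$, and $\varphi_t=x_t$, $\varepsilon_t=x_{t-1}$. We identify the colour $a^xb^y$ with $y\otimes x\in\mathcal B\otimes\mathcal B^\vee$.

The operator $\tilde f_t$ acts on the first factor of $c'\otimes c$ if and only if $\varphi_t(c')>\varepsilon_t(c)$. An \emph{energy function} is unchanged by $\tilde f_t$ for $t\ne0$. It decreases or increases by one when $\tilde f_0$ acts on the first or the second factor, respectively.

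\begin{proposition}\label{prop:energy}
The map $c'\otimes c\mapsto\Delta(c,c')$ is an energy function for $\mathcal B\otimes\mathcal B^\vee$.
\end{proposition}

\begin{proof}
Represent $c'\otimes c$ by staircases $Y'\otimes X'\otimes Y\otimes X$. At the indices congruent to $t$, the operator $\tilde f_t$ raises $X$ or $X'$ by one, or lowers $Y$ or $Y'$ by one. Define integers $\lambda^s=X_s-Y_s$, $\mu^s=X'_s-Y_s$ and $\kappa^s=X'_s-Y'_s$. As in Section \ref{sec:primc},
\begin{align*}
D_a&:=\min_s\bigl(\lambda^s-\max(\mu^s,\mu^{s+1})\bigr)=X_0-X_0'-\Delta_a(c,c'),\\
D_b&:=\min_s\bigl(\min(\mu^s,\mu^{s+1})-\kappa^s\bigr)=Y'_0-Y_0-\Delta_b(c,c').
\end{align*}
So $\Delta=\lambda^0-\kappa^0-D_a-D_b$, and it suffices to show that $\tilde f_t$ preserves $D_a$ and $D_b$.

The number $D_a$ depends only on $X'\otimes Y\otimes X$, and $D_b$ only on $Y'\otimes X'\otimes Y$. In each of these minima, only three differences can change, namely
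\[
(r_1,r_2,r_3)=(\lambda^t-\mu^{t+1},\ \lambda^t-\mu^t,\ \lambda^{t-1}-\mu^t)
\quad\text{and}\quad
(r_1,r_2,r_3)=(\mu^t-\kappa^{t-1},\ \mu^t-\kappa^t,\ \mu^{t+1}-\kappa^t).
\]
In both cases, $r_{i+1}-r_i$ is $\varphi_t$ of the $i$-th factor of the triple minus $\varepsilon_t$ of the next one. So, if $\tilde f_t$ acts within the triple, it acts on the $i$-th factor, where $i$ is the largest index at which $r_i$ is minimal. This fixes $r_i$, raises $r_j$ by one for $j<i$, and lowers $r_j$ by one for $j>i$. The minimum is unchanged.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:char}]
We use the following theorem of \cite{DK2}, which rests on \cite{KMN1}. Consider a perfect crystal of level $k$, a vertex $c_g$ with $\varepsilon(c_g)=\varphi(c_g)=\Lambda$, and the energy function $H$ with $H(c_g\otimes c_g)=0$. Then the coloured sequences which are eventually $0_{c_g}$ and satisfy $\pi_j-\pi_{j+1}\ge H(c_{j+1}\otimes c_j)$, weighted by $e^{-|\pi|\delta}\prod_je^{\overline{\mathrm{wt}}\,c_j}$, have generating function $e^{-\Lambda}\operatorname{ch}L(\Lambda)/(e^{-\delta};e^{-\delta})_\infty$.

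The crystals $\mathcal B$ and $\mathcal B^\vee$ are perfect of level $k$ \cite{KMN2}, and so is their tensor product \cite{OSS}. We have $\varepsilon_t(c_g)=\varphi_t(c_g)=g_t$. By Proposition \ref{prop:energy}, the theorem applies to $\PP_g$.

Now put $z_I=\prod_{t\in I}e^{-\alpha_t}$. The classical weight of $a^xb^y$ is $-\sum_{t=1}^{n-1}(x_{<t}-y_{<t})\alpha_t$, so $z^\pi$ is the weight above. Since $|\lambda^t(F)|$ is the number of hooks covering $t$, the monomial $z^F$ is the summand in the statement. The first identity follows from Corollary \ref{cor:limit}. The second is its specialisation $e^{-\alpha_t}=\zeta$, evaluated by Lepowsky's product formula; see \cite[Chapter 10]{Kac} or \cite[Theorem 1.12]{DDJ}.
\end{proof}

\section{Proof of Lemma \ref{lem:shapes}}\label{sec:tech}

Let $U$ be a tableau and let $R,R'$ be rows. In the skew shape $\sh(URR')/\sh U$, write $1$ in the cells created by $R$, and $2$ in those created by $R'$. Read the rows from bottom to top, each from left to right. Match the letters $2$ with later letters $1$, as opening and closing brackets. The unmatched letters form a word $1^p2^r$. We use the following form of the compatibility between the RSK correspondence and crystal operators; see \cite[Chapter 5]{Lothaire} and \cite{vL}.

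\begin{enumerate}
\item[(T4)] The fillings which arise from the factorisations $RR'=\tilde R\tilde R'$ into two rows are exactly those obtained by replacing $1^p2^r$ by a word $1^{p'}2^{r'}$ of the same length.
\end{enumerate}

To see this, write $U$ as a product of $i-1$ rows, so that $R$ and $R'$ are the factors numbered $i$ and $i+1$. By the symmetry of RSK, the recording tableau is the insertion tableau of the transposed biword. Crystal operators commute with insertion and fix recording tableaux. Those of index $i$, applied to the transposed biword, move a letter between $R$ and $R'$ in a way that does not depend on $U$. The case of empty $U$, together with (T1), shows that they run through all the factorisations of $RR'$ into two rows.

\begin{proof}[Proof of (1)]
The factorisation $ES$ has the longest possible second factor. By (T4), the cells of $\tau/\sigma$ are those of the matched letters $1$. Let $m_j=T_j(\tau/\sigma)$ be their number in the rows $\ge j$. A letter $1$ in row $j$ can only be matched with a letter $2$ from a lower row, and $m_{j+1}$ of these are already used. Hence
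\[
m_j=\min\bigl(m_{j+1}+\beta_j-\sigma_j,\ T_{j+1}(\kappa/\beta)\bigr).
\]
Subtracting this from $T_j(\kappa/\sigma)$ gives
\[
T_j(\kappa/\tau)=\max\bigl(T_{j+1}(\kappa/\tau)+\kappa_j-\beta_j,\ T_j(\beta/\sigma)+\kappa_j-\beta_j\bigr),
\]
as required.
\end{proof}

\begin{proof}[Proof of (2)]
Write $R=t^mR_+$, and let $r$ be the length of $R_+$. Then $\omega_1=m+r=|R|=T_1(\lambda/\alpha)$.

Let $V$ have letters $\ge t$, and let $N$ be large. The first row of $Vt^N$ consists of all its letters $t$, and the other rows form the tableau $V|_{>t}$. So, with $R'=t^N$, the product $URR'$ has shape $\kappa=(\kappa_1,\beta_1,\beta_2,\dots)$, where $\kappa_1$ is its number of letters $t$.

The tableau $RR'$ has shape $(m+N,r)$. Its factorisation into two rows with the longest first factor is
\[
RR'=(t^{m+N-r}R_+)\cdot t^r,
\]
and $U\,t^{m+N-r}R_+$ has shape $(\kappa_1,\sigma_1,\sigma_2,\dots)$. By (T4), the matched letters $2$ in the filling defined by $R$ and $R'$ occupy the cells of $\kappa$ outside this shape. Their number in the rows $\le j$ is therefore
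\[
m_j=\sum_{i<j}(\beta_i-\sigma_i)=|R|-\omega_j.
\]
Row $j+1$ contains $\beta_j-\lambda_{j+1}$ letters $2$. They can only be matched with letters $1$ in the rows $\le j$. There are $|R|-T_{j+1}(\lambda/\alpha)$ of those, of which $m_j$ are already used. Hence
\[
m_{j+1}=\min\bigl(m_j+\beta_j-\lambda_{j+1},\ |R|-T_{j+1}(\lambda/\alpha)\bigr).
\]
Subtracting this from $|R|$ gives the recursion for $\omega_{j+1}$.
\end{proof}

\begin{thebibliography}{KMN92b}

\bibitem[And84]{Andrews} G.~E. Andrews, Generalized Frobenius partitions, \emph{Mem. Amer. Math. Soc.} 49 (1984), no.~301.

\bibitem[Bur74]{Burge} W.~H. Burge, Four correspondences between graphs and generalized Young tableaux, \emph{J. Combin. Theory Ser. A} 17 (1974), 12--30.

\bibitem[CPY18]{CPY} M.~Chmutov, P.~Pylyavskyy and E.~Yudovina, Matrix-ball construction of affine Robinson--Schensted correspondence, \emph{Selecta Math.} 24 (2018), 667--750.

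\bibitem[DDJ26]{DDJ} B.~Dombos, J.~Dousse and J.~Jang, Grounded partitions of type $A_n^{(1)}$ at level $\ell$, Andrews--Gordon type identities and cylindric partitions, arXiv:2612.18559.

\bibitem[DHK21]{DHK} J.~Dousse, L.~Hardiman and I.~Konan, Partition identities from higher level crystals of $A_1^{(1)}$, arXiv:2111.10279.

\bibitem[DK19a]{DK1} J.~Dousse and I.~Konan, Generalisations of Capparelli's and Primc's identities, I: coloured Frobenius partitions and combinatorial proofs, arXiv:1911.13191.

\bibitem[DK19b]{DK2} J.~Dousse and I.~Konan, Generalisations of Capparelli's and Primc's identities, II: perfect $A_{n-1}^{(1)}$ crystals and explicit character formulas, arXiv:1911.13189.

\bibitem[DL18]{DL} J.~Dousse and J.~Lovejoy, On a Rogers--Ramanujan type identity from crystal base theory, \emph{Proc. Amer. Math. Soc.} 146 (2018), 55--67.

\bibitem[Dou18]{Dousse} J.~Dousse, On partition identities of Capparelli and Primc, arXiv:1811.02251.

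\bibitem[FFL11]{FFL} E.~Feigin, G.~Fourier and P.~Littelmann, PBW filtration and bases for irreducible modules in type $A_n$, \emph{Transform. Groups} 16 (2011), 71--89.

\bibitem[FP95]{FP} D.~Feldman and J.~Propp, Producing new bijections from old, \emph{Adv. Math.} 113 (1995), 1--44.

\bibitem[Ful97]{Fulton} W.~Fulton, \emph{Young tableaux}, Cambridge University Press, 1997.

\bibitem[Gre74]{Greene} C.~Greene, An extension of Schensted's theorem, \emph{Adv. Math.} 14 (1974), 254--265.

\bibitem[Han26]{Han} S.~Han, Local energy, character formulas and higher level Rogers--Ramanujan type identities in classical affine types, arXiv:2607.20934.

\bibitem[IMS21]{IMS} T.~Imamura, M.~Mucciconi and T.~Sasamoto, Skew RSK dynamics: Greene invariants, affine crystals and applications to $q$-Whittaker polynomials, arXiv:2106.11922.

\bibitem[IMSS26]{IMSS} T.~Imamura, M.~Mucciconi, T.~Sasamoto and T.~Scrimshaw, Skew column RSK dynamics and the box-ball system, arXiv:2606.17525.

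\bibitem[Kac90]{Kac} V.~G. Kac, \emph{Infinite-dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[Kan26]{Kanade} S.~Kanade, Classical freeness of $\widehat{\mathfrak{sl}}_n$ at level $1$ via combinatorics, arXiv:2606.19234.

\bibitem[KMN92a]{KMN1} S.-J. Kang, M.~Kashiwara, K.~C. Misra, T.~Miwa, T.~Nakashima and A.~Nakayashiki, Affine crystals and vertex models, \emph{Internat. J. Modern Phys. A} 7, Suppl. 1A (1992), 449--484.

\bibitem[KMN92b]{KMN2} S.-J. Kang, M.~Kashiwara, K.~C. Misra, T.~Miwa, T.~Nakashima and A.~Nakayashiki, Perfect crystals of quantum affine Lie algebras, \emph{Duke Math. J.} 68 (1992), 499--607.

\bibitem[KOY05]{KOY} A.~Kuniba, M.~Okado and Y.~Yamada, Box-ball system with reflecting end, \emph{J. Nonlinear Math. Phys.} 12 (2005), 475--507.

\bibitem[Kra06]{Kratt} C.~Krattenthaler, Growth diagrams, and increasing and decreasing chains in fillings of Ferrers shapes, \emph{Adv. in Appl. Math.} 37 (2006), 404--431.

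\bibitem[Lan12]{Langer} R.~Langer, Enumeration of cylindric plane partitions, parts I and II, arXiv:1204.4583 and arXiv:1209.1807.

\bibitem[Lot02]{Lothaire} M.~Lothaire, \emph{Algebraic combinatorics on words}, Cambridge University Press, 2002.

\bibitem[NY97]{NY} A.~Nakayashiki and Y.~Yamada, Kostka polynomials and energy functions in solvable lattice models, \emph{Selecta Math.} 3 (1997), 547--599.

\bibitem[OSS03]{OSS} M.~Okado, A.~Schilling and M.~Shimozono, Virtual crystals and fermionic formulas of type $D_{n+1}^{(2)}$, $A_{2n}^{(2)}$, and $C_n^{(1)}$, \emph{Represent. Theory} 7 (2003), 101--163.

\bibitem[Pri99]{Primc} M.~Primc, Some crystal Rogers--Ramanujan type identities, \emph{Glas. Mat. Ser. III} 34 (1999), 73--86.

\bibitem[SS90]{SS} B.~E. Sagan and R.~P. Stanley, Robinson--Schensted algorithms for skew tableaux, \emph{J. Combin. Theory Ser. A} 55 (1990), 161--193.

\bibitem[vL06]{vL} M.~A.~A. van Leeuwen, Double crystals of binary and integral matrices, \emph{Electron. J. Combin.} 13 (2006), R86.

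\end{thebibliography}

\end{document}
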